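# Skew-varicose and crossroll stability balloon from a continuum model of an oscillated granular layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stripes in a vertically oscillated granular layer are observed to lose stability to crossrolls at low wave number and to the skew-varicose instability at high wave number. We derive this stability balloon from depth-integrated balances of mass and momentum. Near onset and for weak plate friction, we find its boundaries explicitly and prove that no other two-dimensional instability occurs between them. Stronger friction makes crossrolls the limit on both sides. Every growing skew-varicose mode carries a mean vertical vorticity, while the crossroll mode carries none.

---

A thin layer of grains on a vibrating plate forms standing patterns [1] much like those of driven fluids [2]. De Bruyn *et al.* [3] found that the likeness extends to secondary instabilities. Their stripes were limited by crossrolls at low wave number $k$ and by the skew-varicose instability at high $k$, and at a higher frequency by crossrolls on both sides. In their particle simulations, vertical vorticity accompanied the skew-varicose instability only. They took this as evidence that a continuum description should exist. In this Letter we prove that one continuum model has all of these properties.

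Continuum simulations now reproduce the primary patterns [4], and an order parameter coupled to the layer mass [5] is known to have modulational instabilities [6]. The closest work is that of Park and Moon [7], who extended the flight-and-relaxation model of Cerda, Melo, and Rica [8]. They found crossroll and zigzag instabilities numerically, but not the observed skew-varicose instability. To our knowledge, no continuum model of the layer has been shown to produce it. In convection it is attributed to a mean flow [9], and it has been analyzed in Swift–Hohenberg equations to which such a flow is added [10]. Mean flows in Faraday waves [11] and conserved fields coupled to rolls [12] have also been studied. Our proof uses a Bloch-wave reduction, as Mielke did for the Swift–Hohenberg equation [13].

Our model alternates free flight with a collision, as in Refs. [7,8]. As in the one-dimensional model of Eggers and Riecke [14], momentum survives from one cycle to the next. We measure time in drive periods $1/f$ and thickness in units of the mean depth $H$. The horizontal unit $\ell$ is the rms random displacement of a grain per cycle along one axis. Let $h$ be the thickness and $\mathbf j=h\mathbf v$ the horizontal momentum at takeoff. With $\mathcal G$ the unit Gaussian, the thickness and momentum on landing are

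$$(h',\mathbf m')(\mathbf x)=\int \mathcal G\big(\mathbf x-\mathbf y-\mathbf v(\mathbf y)\big)\,(h,\mathbf j)(\mathbf y)\,d^2y .\tag{1}$$

The collision retains a fraction $r$ of the momentum and delivers a pressure impulse:

$$\mathbf j'=r\,\mathbf m'-\nabla p(h'),\qquad p(h)=a\left[\tfrac12h^2-\tfrac16 b\,(h-1)^3\right].\tag{2}$$

The first term of $p$ is hydrostatic, with $a=gH/(f\ell)^2$. The second is a local saturation, the kind of effect that selects stripes in Ref. [7]. Mass is conserved. At $r=1$ momentum is also conserved and the model is Galilean invariant.

In Fourier space, Eq. (1) reads

$$(\hat h',\hat{\mathbf m}')(\boldsymbol\kappa)=E(\kappa)\,\big[(h,\mathbf j)\,e^{-i\boldsymbol\kappa\cdot\mathbf j/h}\big]^{\wedge}(\boldsymbol\kappa),\qquad E=e^{-\kappa^2/2}.\tag{3}$$

The Gaussian dominates the exponential. Near the flat state, the cycle is therefore an analytic map on periodic fields with absolutely summable Fourier coefficients, and its linearization is compact.

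The flat layer behaves essentially as in Ref. [14]. Its transverse multiplier is $rE$, and its longitudinal multipliers satisfy

$$\lambda^2-E(1+r-a\kappa^2)\lambda+rE^2=0 .$$

For $\kappa\ne0$, a root can leave the unit disk only through $-1$, which happens when

$$a\kappa^2=B(\kappa)\equiv(1+E)(1+rE)/E .$$

Since $B$ is positive and strictly convex in $\kappa^2$, the ratio $B/\kappa^2$ has a single nondegenerate minimum $a_c$, at $\kappa=k_c$. We mark critical values at $r=1$ by a subscript 0. With $s\tanh(s/2)=1$, so that $s=1.543405$, they are

$$k_0^2=2s,\qquad E_0=e^{-s},\qquad a_0=\sinh s=2.233423,\qquad B_0=a_0k_0^2=6.894151 .$$

A critical mode $Ae^{i\mathbf k\cdot\mathbf x}$ of $h$ carries momentum $-iw\mathbf kAe^{i\mathbf k\cdot\mathbf x}/k_0^2$, where $w=1+1/E_0=5.680499$.

The cubic coefficients are needed only at $r=1$. Take a Fourier component that is multiplied by $\lambda$ in each cycle, and put $\hat d=i\boldsymbol\kappa\cdot\hat{\mathbf j}$. Expanding Eqs. (2) and (3) through third order gives

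$$\begin{aligned}-\big[(\lambda-E)^2/E+\lambda a\kappa^2\big]\hat h&=E\big(Q_2-\tfrac12Q_3\big)+(E-\lambda)\big(\tfrac16Q_3-\tfrac12Q_2\big)+\lambda\kappa^2P,\\ \hat d&=(1-\lambda/E)\hat h-\tfrac12Q_2+\tfrac16Q_3 .\end{aligned}\tag{4}$$

Here $Q_2$, $Q_3$, and $P$ are the Fourier components of $(\boldsymbol\kappa\cdot\mathbf j)^2/h$, $i(\boldsymbol\kappa\cdot\mathbf j)^3/h^2$, and $p-ah$.

Let two critical modes meet at an angle with cosine $c$. They force a longitudinal mode with $\lambda=1$ at $\kappa^2/2=\sigma=k_0^2(1+c)$. For this mode $Q_2=-2\nu\sigma^2A_1A_2$, with $\nu=w^2/k_0^4$, and $P=a_0A_1A_2$. Hence $(\hat h,\hat d)=(\mathcal H,\mathcal D)A_1A_2$, where

$$\mathcal H=\frac{\nu\sigma^2(1+e^{-\sigma})-2a_0\sigma}{\Delta},\qquad \mathcal D=\nu\sigma^2-(e^\sigma-1)\mathcal H,\qquad \Delta=2\cosh\sigma-2+2a_0\sigma .$$

Write $\mathcal H_\pm,\mathcal D_\pm$ for the values at $\pm c$. The coefficients of $|A_1|^2A_2$ at $\mathbf k_2$ are

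$$Q_2=wc(\mathcal D_+-\mathcal D_-)-2w^2c^2,\qquad Q_3=6w^3c^2,\qquad P=a_0(\mathcal H_++\mathcal H_--b).$$

The self-interaction is half of this at $c=1$, with $\mathcal H_-$ and $\mathcal D_-$ omitted. Equation (4) with $\lambda=-1$ now gives the cross and self coefficients

$$g_\times(c)=\Phi(c)+\Phi(-c)+bB_0,\qquad 2g_0=\Phi(1)+N+bB_0,\tag{5}$$

where

$$\Phi(c)=Nc^2-a_0c\,\mathcal D_+-B_0\mathcal H_+,\qquad N=\tfrac12\big[(1-E_0)w^2+(1-2E_0)w^3\big]=65.1741 .$$

The constants that will determine the balloon are

$$\begin{aligned}g_0&=28.010+3.4471\,b,& \delta&\equiv g_\times(0)-g_0=3.4471\,b-36.164,\\ g_\perp&\equiv g_0+B_0=\delta+71.07,& \Omega&\equiv 8a_0w^2/k_0^2=186.78 .\end{aligned}\tag{6}$$

We assume $0<\delta<\Omega/4$, which covers $10.5\le b\le24$.

Stripes are fixed points of one cycle followed by a shift of half a wavelength. Consider fields independent of $y$, with $h$ even and of unit mean, $j_x$ odd, and $j_y=0$. In this class the critical multiplier is simple, even at $r=1$. Lyapunov–Schmidt reduction gives a branch $h=1+2R\cos kx+O(R^2)$, analytic in $(R,k,r)$, on which $ak^2-B(k)\simeq g_0R^2$. We fix $|q|<1$ and a scaled friction $F>0$, and set

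$$a=a_c+\epsilon^2\cosh s,\qquad k=k_c+\epsilon q,\qquad 1-r=k_0F\epsilon .\tag{7}$$

With $\xi=k_0^2\cosh s$, we have as $\epsilon\to0$

$$a\kappa^2-B(\kappa)\simeq\xi\big[\epsilon^2-(\kappa-k_c)^2\big],\qquad R^2\simeq\xi\rho\epsilon^2,\qquad \rho=(1-q^2)/g_0 .$$

A Bloch perturbation contains the wave vectors $\mathbf K+nk\mathbf e_x$, with $|K_x|\le k/2$. Up to an overall phase, the shift multiplies its $n$th component by $(-1)^n$. From now on $\lambda$ denotes a multiplier of the shifted, linearized cycle.

We first treat the skew-varicose instability, for which $\mathbf K=K(\cos\theta,\sin\theta)\to0$. Define

$$X=\frac{K_x}{\epsilon},\qquad Y=\frac{K^2}{2k\epsilon},\qquad Y_\pm=Y\pm X,\qquad t^2=X^2+Y,\qquad z=\lambda-1 .$$

At $K=\epsilon=0$ the multiplier 1 has multiplicity five, and the rest of the spectrum lies strictly inside the unit circle. The five-dimensional invariant subspace continues analytically [15]. As coordinates on it we take the $n=0$ thickness and momentum, $u=(\eta,\mathbf U)$, and the critical amplitudes $\alpha_\pm$ at $n=\pm1$. Put $\psi=\alpha_++\alpha_-$, $\phi=\alpha_+-\alpha_-$, and $|\alpha|=|\alpha_+|+|\alpha_-|$.

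Three symmetries control the error terms.

- Couplings between $u$ and $\alpha_\pm$ are odd in $R$, and all others are even.
- Reflection in $x$ reverses $K_x$, $U_x$, and $\phi$. Reflection in $y$ reverses $K_y$ and $U_y$.
- At $K=0$, the $\phi$ direction is a translation, with $z=0$ exactly.

The amplitude equations are therefore

$$\begin{aligned}2a_0z\psi={}&-\xi\epsilon^2(W_+\alpha_++W_-\alpha_-)-2g_0R^2\psi+2B_0R\eta\\&+o(R)|u|+o(R^2)|\psi|+O(R^2K)|\phi|,\\ 2a_0z\phi={}&-\xi\epsilon^2(W_+\alpha_+-W_-\alpha_-)-4ia_0k_0RU_x\\&+o(R)|U_x|+O(RK)|u|+O(R^2K)(|\psi|+K|\phi|).\end{aligned}\tag{8}$$

The real numbers $W_\pm=[2q+o(1)]Y_\pm+[1+o(1)]Y_\pm^2$ come from Taylor expansion of the flat-layer multiplier in $\kappa^2$, so the first $o(1)$ is the same for both signs. The $\eta$ term is the change $p''(1)\eta$ in the effective value of $a$. The $U_x$ term is Galilean advection.

The $n=0$ components of Eqs. (2) and (3) involve the perturbation $\tilde S$ of the stress $\mathbf j\mathbf j/h$ and the perturbation $\tilde P$ of $p-ah$. Put $s_1=2w^2/k_0^2$. The critical modes and the symmetries give $\tilde S_{yy}=0$ and, up to $O(R^2)|u|$,

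$$\begin{aligned}(\tilde S_{xx},\tilde P)&=(s_1,a_0)R\psi+o(R)|\psi|+O(RK)|\phi|,\\ \tilde S_{xy}&=[s_1+o(1)]RK_y\phi/2k+O(RK_xK_y)|\psi| .\end{aligned}$$

Higher terms of Eq. (3) contribute $O(R^2K_xK)(|\alpha|+|u|)$, because the unperturbed momentum points along $x$. Resolving $\mathbf U$ along $\mathbf K$ and along $(\sin\theta,-\cos\theta)$, we obtain

$$\begin{aligned}(\lambda-E)\eta+iEKU_\parallel&=K^2\Sigma',\\ (\lambda-rE)U_\parallel+i\lambda aK\eta&=-iK\Sigma,\\ (\lambda-rE)U_\perp&=-is_1R\epsilon\sin\theta\,(X\psi+Y\phi)+e .\end{aligned}\tag{9}$$

Here $E=E(K)$, and

$$\begin{aligned}\Sigma&=(a_0+s_1\cos^2\theta)R\psi+o(R)|\psi|+O(RK)|\phi|+O(R^2)|u|,\\ \Sigma'&=O(R)(|\psi|+K|\phi|)+O(R^2)|u|,\\ e&=o(R\epsilon)(|X\psi|+Y|\phi|)+O(R\epsilon XK)|\phi|+O(R^2K)|u| .\end{aligned}$$

We need only solutions with $|\lambda|\ge1$, for which ${\rm Re}\,z\ge-o(|z|)$. These have $z=o(\epsilon)$, so the weakly damped sound waves of Eq. (9) are not destabilized. To see this, suppose that $|z|\gtrsim\epsilon$. Each flat-layer multiplier at $\mathbf K$ is either real and less than 1, or has modulus $\sqrt r\,E$. Each therefore lies at a distance $\gtrsim\epsilon$ from $\lambda$. The sum and difference of the longitudinal pair show that one of them lies at a distance $\gtrsim|z|+K+\epsilon$, which also bounds the cofactors. The left side of Eq. (9) thus has an inverse of norm $O(1/\epsilon)$. Equation (8) gives $|\alpha|\lesssim|u|$, and Eq. (9) then gives $|u|\lesssim K|u|$, so the perturbation vanishes.

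With $z=o(\epsilon)$ we have $\lambda-rE\simeq k\epsilon(F+Y)$. The determinant of the first two equations in (9) is

$$\Pi=(1-r)z\,[1+o(1)]+aK^2[1+o(1)].$$

Hence $\chi=aK^2/\Pi$ is bounded, ${\rm Re}\,\chi\ge-o(1)$, and

$$\eta=-\frac{\chi\Sigma}{a}+o(|\Sigma|+|\Sigma'|),\qquad |U_\parallel|\lesssim\frac{K(|z|+K^2)}{\epsilon|z|+K^2}\,(|\Sigma|+|\Sigma'|).\tag{10}$$

The fraction bounding $U_\parallel$ is always both $o(1)$ and $O(K/\epsilon)$. If $\epsilon z=o(K^2)$, it is $o(K/\epsilon)$ and $\chi\to1$.

Now let $t$ be bounded. Then $K\lesssim\epsilon^{1/2}t$, and Eqs. (9) and (10) give $|u|\lesssim R(|\psi|+t|\phi|)$. Put $\zeta=2a_0z/\xi\epsilon^2$. Provided $\epsilon z=o(K^2)$, substitution in Eq. (8) gives

$$(\zeta+L)\binom{\psi}{\phi}=\binom{o(1)}{o(t)}(|\psi|+t|\phi|),\qquad L=\begin{pmatrix}X^2+T+G&2X(q+Y)\\ 2X(q+Y)+\Lambda X&X^2+T+V\end{pmatrix},\tag{11}$$

where

$$T=Y(Y+2q),\quad G=2\rho g_\theta,\quad g_\theta=g_\perp+2w^2\cos^2\theta,\quad \Lambda=\frac{\Omega\rho\sin^2\theta}{F+Y},\quad V=\Lambda Y .$$

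The proviso is automatically satisfied. Without it, Eq. (11) holds with $O(t)$ in place of $o(t)$ and with $g_0+\chi(g_\theta-g_0)$ in place of $g_\theta$. This already gives $\zeta=O(1)$. If $t\to0$, then ${\rm Re}(\zeta+L_{11})\ge2\rho g_0-o(1)$, so $\psi=O(t)\phi$ and $\zeta=O(t^2)$. In either case $\epsilon z=O(\epsilon^3t^2)=o(K^2)$.

With $\Psi=G-4q^2-2q\Lambda$, the determinant of $L$ has two useful forms:

$$\begin{aligned}\det L&=X^4+X^2(\Psi-2T-V)+(T+G)(T+V)\\&=(X^2-T-\tfrac12V)^2+\Psi X^2+G(T+V)-\tfrac14V^2 .\end{aligned}\tag{12}$$

At fixed $X$ and $Y>0$, we have $\sin^2\theta\to1$. If $Y$ is then made small, $\det L\to X^2(X^2+\Psi_0)$, where

$$\Psi_0=2\rho g_\perp-4q^2-2q\Omega\rho/F .$$

This is negative exactly when $q>q_s$, the unique root in $(0,1)$ of

$$(1-q_s^2)\,(g_\perp-\Omega q_s/F)=2g_0q_s^2\qquad\text{(skew-varicose).}\tag{13}$$

Similarly, at $X=0$ and small $Y$, the entry $L_{22}$ is negative when $q<-q_z$, where $q_z>0$ solves

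$$\Omega\,(1-q_z^2)=2g_0Fq_z\qquad\text{(zigzag).}\tag{14}$$

In both cases $L$ has a negative eigenvalue for suitable fixed $X$ and $Y$. The elimination of $u$ is analytic in $\zeta$ and converges uniformly on compact subsets of ${\rm Re}\,\zeta>0$. By Hurwitz's theorem, the full model then has a multiplier with $|\lambda|>1$.

We turn to crossrolls, for which $\mathbf K$ tends to a nonzero limit. (The linearized map tends to zero in norm as $|K_y|\to\infty$, so $\mathbf K$ may be taken bounded.) A multiplier can approach the unit circle only if some $\boldsymbol\kappa=\mathbf K+nk\mathbf e_x$ approaches the critical circle. If two of them do, their values of $n$ differ by one, so their multipliers have opposite signs. Each is therefore simple. Second-order perturbation theory, which is the calculation leading to Eq. (5), gives

$$2a_0(|\lambda|-1)=[a\kappa^2-B(\kappa)][1+o(1)]-g_\times(c)R^2+o(\epsilon^2),\tag{15}$$

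where $c$ is the cosine of the angle between $\boldsymbol\kappa$ and $\mathbf e_x$.

The most dangerous angle is exactly $90^\circ$. To prove this, we use $\Phi(0)=-4.07685$ and $\Phi'(0)=-44.6779$. With $\sigma=k_0^2(1+c)$, the definitions give

$$\begin{aligned}\Delta\,[\Phi-\Phi(0)-\Phi'(0)c]={}&e^{\sigma}(3.6081\sigma^2-17.7773\sigma+24.5731)\\&-e^{-\sigma}(4.9005\sigma^3+1.3801\sigma^2+27.7537\sigma-24.5731)\\&-10.9450\sigma^4+69.2388\sigma^3-172.894\sigma^2+186.090\sigma-49.146 .\end{aligned}$$

Subtract $\tfrac12\Delta\,(\sigma-k_0^2)^3$ and call the result $J(\sigma)$. Then

$$\begin{aligned}J'''={}&e^\sigma(-0.5\sigma^3+3.738\sigma^2+8.360\sigma-10.501)+545.53-316.28\sigma\\&+e^{-\sigma}\big[\sigma(5.401\sigma^2-51.855\sigma+158.757)-217.322\big].\end{aligned}$$

The last quadratic has no real zero. For $\sigma\ge0$ it follows that $J'''>\Theta-218e^{-\sigma}$, where

$$\Theta=e^\sigma(-0.5\sigma^3+3.73\sigma^2+8.35\sigma-10.51)+545-316.3\sigma .$$

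On $[0,6.2]$, which contains $[0,2k_0^2]$, we have $\Theta''=e^\sigma(-0.5\sigma^3+0.73\sigma^2+20.27\sigma+13.65)>0$. Thus $\Theta$ lies above its tangents.

- At $\sigma=1.9$, $\Theta=46.9$ and $\Theta'=-99.0$. On $[0,2]$ this tangent exceeds $218-94.2\sigma\ge218e^{-\sigma}$.
- At $\sigma=2.15$, $\Theta=34.2$ and $\Theta'=2.8$. On $[2,6.2]$ this tangent exceeds $33>218e^{-\sigma}$.

Hence $J'''>0$. Since $J$ vanishes at $0$ and doubly at $k_0^2$, the interpolation remainder formula gives $J=\tfrac16\sigma(\sigma-k_0^2)^2J'''(\sigma_*)\ge0$ for some $\sigma_*\in(0,2k_0^2)$. Adding the values of $J/\Delta$ at $\pm c$ cancels the odd terms and yields $g_\times(c)>g_\times(0)$ for $c\neq0$.

The right side of Eq. (15) is therefore largest, to leading order, at $c=0$ and $\kappa=k_c$. There it equals $\xi\epsilon^2[q^2-\delta\rho+o(1)]$. Perpendicular stripes grow when $|q|>q_c$, where

$$q_c^2=\frac{\delta}{g_0+\delta}\qquad\text{(crossroll).}\tag{16}$$

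These three thresholds make up the complete stability diagram.

**Theorem.** *In the model (1)–(2) with the scaling (7), fix $0<\delta<\Omega/4$, $F>0$, and $|q|<1$. If*

$$-\min(q_c,q_z)<q<\min(q_c,q_s),\tag{17}$$

*then for all sufficiently small $\epsilon$, every multiplier of the stripes at every $\mathbf K\neq0$ lies strictly inside the unit circle. If $q$ lies outside the closure of this interval, the stripes are linearly unstable for all sufficiently small $\epsilon$.*

*Proof.* Instability was shown above. Suppose that (17) holds, but that along a sequence $\epsilon\to0$ there are modes with $\mathbf K\ne0$ and $|\lambda|\ge1$. Since $q^2<\delta\rho$, Eq. (15) forces $K\to0$. After passing to a subsequence, either $t\to\infty$ or $t$ is bounded.

Let $t\to\infty$. By Eqs. (9) and (10), all terms on the right of Eq. (8) other than those containing $W_\pm$ are $O[1+|X|/(F+Y)]\,\epsilon^2|\alpha|$. If both $|Y_\pm|\to\infty$, the terms $W_\pm\simeq Y_\pm^2$ dominate these, because either $|X|\le2Y$ or $|Y_\pm|\ge|X|/2$. The perturbation then vanishes.

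Otherwise we may assume by reflection that $Y_+$ is bounded. Then $Y\to\infty$, $|X|\simeq Y$, $\cos\theta\to0$, and $\alpha_-=o(\alpha_+)$. Also $\zeta$ is bounded, so $\chi\to1$. The advective term is negligible, since

$$\Lambda(X\psi+Y\phi)=\Lambda(Y_+\alpha_+-Y_-\alpha_-)=o(\alpha_+).$$

Adding the two equations (8) leaves $\zeta=q^2-(q+Y_+)^2-\rho g_\perp+o(1)$. Its real part is negative and bounded away from zero, because $g_\perp>\delta$. This is a contradiction.

Let $t$ be bounded. Equation (6) and $q^2<\delta\rho$ give

$$4q^2<\Omega\rho,\qquad G>4q^2,\qquad G>\Omega\rho/4\ge V/4 .$$

The quantity $\Psi$ is bounded below by $\Psi_0>0$ for $q>0$, and by $2\rho g_\perp-4q^2>0$ for $q\le0$. Also ${\rm tr}\,L\ge G-2q^2>0$. Since $Y\cos^2\theta=\epsilon X^2/2k$,

$$T+V=Y\,\frac{(Y+2q)(Y+F)+\Omega\rho}{F+Y}+o(t^2).$$

The numerator is positive for all $Y\geq0$. This is clear for $q\ge0$. For $q<0$ and $F\ge2|q|$, its minimum is at $Y=0$ and is positive because $|q|<q_z$. For $q<0$ and $F<2|q|$, its minimum is $\Omega\rho-(F+2|q|)^2/4>\Omega\rho-4q^2>0$.

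If $T\ge0$, the second form of Eq. (12) gives

$$\det L\ge\Psi X^2+(G-\Omega\rho/4)(T+V).$$

If $T<0$, we use the first form, in which $T+G\ge G-q^2$ and

$$\Psi-2T-V=G-4q^2-(\Lambda+2Y)(Y+2q)>G-4q^2 .$$

In both cases $\det L\gtrsim t^2$. By Eq. (11), the bounded quantity $\zeta'=\zeta/t^2$ satisfies

$$t^2\zeta'^2+\zeta'\,{\rm tr}\,L+t^{-2}\det L=o(1).$$

Every limit point of $\zeta'$ therefore has negative real part, contrary to $|\lambda|\ge1$. ∎

At $\mathbf K=0$ the only multipliers not strictly inside the unit circle correspond to translation and to a change of total mass. The two mean momenta have multiplier $r$, and the amplitude has $z\simeq-g_0R^2/a_0$. In any periodic cell that fits them, stripes in the band (17) are thus also nonlinearly stable at fixed mass, up to a translation.

Comparing Eqs. (13), (14), and (16) gives two crossover frictions,

$$F_s=\frac{\Omega q_c}{g_\perp-2\delta},\qquad F_z=\frac{\Omega q_c}{2\delta}.$$

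For $10.5\le b\le17$ we have $F_s<F_z$, and the balloon takes three forms:

| Friction | Low-$k$ boundary | High-$k$ boundary |
|---|---|---|
| $F<F_s$ | crossroll | skew-varicose |
| $F_s<F<F_z$ | crossroll | crossroll |
| $F>F_z$ | zigzag | crossroll |

The first two rows are the balloons measured at 29.7 Hz and 40 Hz in Ref. [3]. Friction plays the part that the Prandtl number plays in convection [2]. For example, $b=14$ gives $F_s=1.17$ and $F_z=2.86$, and at $F=1/2$ the stable band is $-0.370<q<0.205$. The second row is also reached at any fixed $F$ as $\delta\to0$. For $\delta<0$, stripes of every $q$ are unstable to a perpendicular mode.

The proof also settles the role of vorticity. The $n=0$ component of the momentum has vertical vorticity of magnitude $K|U_\perp|$. Let $q_s<q<q_c$. The argument above then still excludes growth unless $t$ is bounded. It also excludes growth at $K_x=0$, where $\det L=(T+G)(T+V)$. Finally, it excludes any growing mode with $K_y=0$ or with $U_\perp=0$. For such a mode Eq. (11) holds with $\Lambda=0$, and Eq. (12) gives

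$$\det L\ge(G-4q^2)X^2+GT\gtrsim t^2 .$$

*Every growing mode in this range is therefore an oblique, long-wavelength modulation with nonzero mean vorticity.* By contrast, the crossroll mode at $\mathbf K=(0,k_c)$ is even under reflection in $x$. It has $U_x=0$, and its mean vorticity vanishes exactly.

One feature has no counterpart in convection between fixed plates: the layer can change its thickness. For a growing skew-varicose mode, Eq. (10) gives

$$\eta\simeq-R\,\big(1+2\cos^2\theta/E_0\big)\psi .$$

The layer thins where the stripes are strongest, and does so most for modulations along their wave vector. This is the origin of the angular dependence of $g_\theta$, which delays the Eckhaus instability relative to oblique modes. Measuring the local mean depth during a skew-varicose event would test this prediction.

In summary, we have proved that a continuum model of flight and collision has the two forms of stability balloon seen in oscillated granular layers. In this model the skew-varicose instability requires the vortical flow driven by the momentum flux of the stripes. The result has limits. The collision law is postulated rather than derived from grain dynamics, and we have not determined how $r$, $b$, and $\ell$ depend on the drive. The theorem holds near a supercritical onset, whereas the measured onset is hysteretic. The agreement with experiment therefore concerns the type, order, and mechanism of the instabilities, and is not a numerical fit.
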